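\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\rTt}{\widetilde{\mathcal{T}}}
\newcommand{\cTt}{\overline{\mathcal{T}}}
\newcommand{\hTt}{\widehat{\mathcal{T}}}
\newcommand{\clos}{\mathsf{clos}}
\newcommand{\nxt}{\mathsf{succ}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{Average-Time Games on Timed Automata:\\ A Short Proof via Timestamps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an average-time game, players Min and Max build an infinite run of a
timed automaton and compete over the mean delay of its transitions.
Jurdzi\'nski and Trivedi proved that these games are determined, that they
reduce to average-price games on finite graphs, and that solving them is
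EXPTIME-complete with two or more clocks. We give a short proof of all
three results. The earliest and the latest date at which a move can be made
are monotone functions of the current date and of the dates of the last
clock resets. Because of this, either player can imitate a strategy from a
finite game while losing fewer than two time units over the entire run. One
induction handles the timed automaton and all its region graphs together,
and it yields optimal, rather than $\varepsilon$-optimal, strategies.
\end{abstract}

\section{Introduction}

A real-time controller that never halts is often judged by its throughput,
that is, by how long a step takes in the long run when the environment is
as unhelpful as possible. If the system is modelled by a timed
automaton~\cite{AD94}, this quantity is the value of an \emph{average-time
game}. Such a game has uncountably many states, and strict guards may leave
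a player without a best delay. Nevertheless, its value can be read off a
finite graph. This paper gives a direct explanation of that fact.

\medskip\noindent{\bf Related Work.}
Asarin and Maler~\cite{AM99} solved reachability-time games using
\emph{simple functions}, a method developed further in~\cite{JT07}. Bouyer,
Brinksma and Larsen~\cite{BBL04} introduced the corner-point abstraction
for one-player average-price problems. The theorems proved here are due to
Jurdzi\'nski and Trivedi~\cite{JT09}. Their proof passes from a boundary
region graph to a closed region graph, and from there to the automaton. It
relies on the regional simplicity of finite-horizon payoffs, on best
responses among type-preserving strategies, and on $\varepsilon$-close
approximations of those strategies. Alur and Trivedi~\cite{AT11} later
approached average costs on timed automata as limits of discounted costs.
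Guha et al.~\cite{GJKT16} gave conditions for lifting solutions of
gain--bias equations from the boundary region graph. They also showed that
with location-dependent price rates the problem is undecidable for three
clocks.

Several ideas used below come from earlier work. The region graphs, and the
convention that Min moves early and Max late, are from~\cite{JT07,JT09}.
Our finite game is the corner-point abstraction under that convention.
Comparing dates instead of delays, so that errors do not add up, is
familiar from digitization~\cite{HMP92}. That monotone maps commuting with
translations are nonexpansive~\cite{CT80} is a basic principle of max-plus
systems theory~\cite{BCOQ92}. Brihaye et al.~\cite{BGHLM15} transfer
strategies along a companion play to prove continuity of values in
one-clock priced games.

\medskip\noindent{\bf Our Contributions.}
What is new is the proof. We attach to every run a \emph{shadow}, namely
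the path of the finite game that makes the same moves. Min can keep every
timestamp of the run below the corresponding timestamp of the shadow
plus~$2$, and Max can keep it above that timestamp minus~$2$
(Lemma~\ref{lem:safe}). Determinacy, the equality of the values on all
region graphs, and the constancy of the value on regions follow at once.
The argument needs no simple functions, best responses, discounting or
optimality equations. It also gives optimal strategies in the timed
automaton itself, where~\cite{JT09} gives $\varepsilon$-optimal ones.

We use two classical facts, both also used in~\cite{JT09}: the determinacy
of finite average-price games and the basic property of regions. The
complexity bounds additionally use the algorithm of~\cite{ZP96} and the
hardness of countdown games~\cite{JLS08}.

\medskip\noindent{\bf Organisation of the Paper.}
Sections~\ref{sec:price} and~\ref{sec:time} recall the finite games and the
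timed games. Section~\ref{sec:abs} presents the region graphs as instances
of one definition. Section~\ref{sec:strat} contains the key lemma, and
Section~\ref{sec:main} derives the main theorem from it.
Section~\ref{sec:complexity} deals with complexity.

\medskip\noindent{\bf Notations.}
The closure of a set $X$ is $\clos(X)$. Rounding a vector, adding a number
to it, and comparing two vectors are all done coordinatewise. In
particular, $x<y$ means that the inequality is strict in every coordinate.

\section{Average-Price Games}\label{sec:price}

An \emph{average-price game} is played on a finite directed graph in which
every edge has an integer price, and every vertex has an outgoing edge and
belongs to Min or to Max. The owner of the current vertex selects the next
edge. A \emph{positional} strategy fixes one outgoing edge at each vertex
of its player. For an infinite path, let $P_n$ be the total price of its
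first $n$ edges.

\begin{theorem}[\cite{LL69,EM79,ZP96}]\label{thm:finite}
In every average-price game there are rational numbers $\val(u)$, one for
each vertex $u$, and positional strategies $\mu^*$ of Min and $\chi^*$ of
Max, such that every infinite path from $u$ satisfies
\begin{align*}
\limsup_{n\to\infty} P_n/n &\le \val(u) &&\text{if it is consistent with }\mu^*,\\
\liminf_{n\to\infty} P_n/n &\ge \val(u) &&\text{if it is consistent with }\chi^*.
\end{align*}
The numbers $\val(u)$ can be computed in time polynomial in the size of the
graph and in the largest absolute value of a price.
\end{theorem}

We allow parallel edges. This changes nothing, since among parallel edges
only the one best for the owner of their source matters.

\section{Average-Time Games}\label{sec:time}

\subsection{Timed Automata}

We work in the model of~\cite{JT09}. Let $C$ be a finite nonempty set of
\emph{clocks} and let $k\in\mathbb{N}$. A \emph{valuation} is a vector
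$\nu\in[0,k]^C$. A \emph{simple constraint} compares a clock $c$, or a
difference $c-c'$ of clocks, with an integer in $\{0,\dots,k\}$, using one
of $<,\le,=,\ge,>$. Two valuations lie in the same \emph{clock region} if
they satisfy the same simple constraints. Equivalently, they agree on the
integer parts of the clocks, on which fractional parts vanish, and on the
order of the fractional parts.

Let $L$ be a finite set of \emph{locations}. For $s=(\ell,\nu)$ we put
$s(c)=\nu(c)$ and $s+t=(\ell,\nu+t)$. A \emph{region} is a set
$\{\ell\}\times P$ with $P$ a clock region, and $[s]$ is the region
containing $s$. A \emph{zone} is a subset of $L\times[0,k]^C$ that is
defined, at each location, by a conjunction of simple constraints. Thus a
zone is a union of regions and is convex at each location.

A \emph{timed automaton} $\Tt=(L,C,S,A,E,\delta,\varrho)$ has a zone $S$ of
\emph{states} and a finite set $A$ of \emph{actions}. Each action $a$ is
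enabled in a zone $E(a)\subseteq S$, leads from location $\ell$ to location
$\delta(\ell,a)$, and resets the clocks in $\varrho(a)\subseteq C$. Let
$\nxt(s,a)$ be the result of applying this change of location and these
resets to $s$. A pair $(t,a)$ with $t\ge0$ is a \emph{transition} from
$s\in S$ to $\nxt(s+t,a)$ if
\[
s+t'\in S\ \text{ for all } t'\in[0,t],\qquad s+t\in E(a),\qquad
\nxt(s+t,a)\in S.
\]
We assume that every state has a transition. (In~\cite{JT09} it is even
assumed to have one with $t=0$.) A \emph{run} is a finite or infinite
sequence $\langle s_0,(t_1,a_1),s_1,\dots\rangle$ of consecutive
transitions, and $T_n=t_1+\dots+t_n$ is its \emph{date} after $n$ steps.

\subsection{Strategies and Values}

An \emph{average-time game} is a timed automaton whose locations are
divided between Min and Max. States and regions belong to the owner of
their location. A \emph{strategy} of a player assigns a transition to every
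finite run that ends in a state of that player. A state $s$ and strategies
$\mu$ of Min and $\chi$ of Max determine an infinite run. In terms of its
dates, the \emph{upper} and \emph{lower values} of $s$ are
\[
\overline{\val}(s)=\inf_\mu\,\sup_\chi\,\limsup_{n\to\infty}\frac{T_n}{n},
\qquad
\underline{\val}(s)=\sup_\chi\,\inf_\mu\,\liminf_{n\to\infty}\frac{T_n}{n}.
\]
Clearly $\underline{\val}\le\overline{\val}$. If the two functions
coincide, the game is \emph{determined} and we denote them by $\val^{\Tt}$.
A strategy is \emph{optimal} if it attains the outer infimum (for Min) or
supremum (for Max) at every state.

\begin{theorem}[Determinacy]\label{thm:det}
Every average-time game is determined, and both players have optimal
strategies.
\end{theorem}

This is a special case of Theorem~\ref{thm:main} below.

\section{Abstractions of Timed Automata}\label{sec:abs}

\subsection{Moves and Their Delays}

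Let $\Rr$ be the finite set of regions contained in $S$. A \emph{move} of
$R\in\Rr$ is a pair $m=(R'',a)$ such that some $s\in R$ has a transition
$(t,a)$ with $s+t\in R''$. Every $R\in\Rr$ has a move. The basic property
of regions~\cite{AD94} says that in this situation \emph{every} $s\in R$
has some $t\ge0$ with $s+t\in R''$, that every such $t$ makes $(t,a)$ a
transition from $s$, and that $\nxt(\cdot,a)$ maps $R''$ into a single
region $R'\in\Rr$. We call $R'$ the \emph{target} of $m$.

On $R''$, each clock $c$ is confined to one integer or to an open interval
between consecutive integers. Let $l_c\le h_c$ be the endpoints of that
set; these integers depend only on $m$ and $c$. For $s\in\clos(R)$ define
\[
\alpha(s,m)=\max\Big\{0,\ \max_{c\in C}\big(l_c-s(c)\big)\Big\},
\qquad
\beta(s,m)=\min_{c\in C}\big(h_c-s(c)\big).
\]

\begin{lemma}\label{lem:delay}
Let $m=(R'',a)$ be a move of $R$ with target $R'$.
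\begin{enumerate}
\item If $s\in R$, then $\{t\ge0: s+t\in R''\}$ is a nonempty interval with
infimum $\alpha(s,m)$ and supremum $\beta(s,m)$.
\item If $s\in\clos(R)$, then $\{t\ge0: s+t\in\clos(R'')\}$ is the nonempty
interval $[\alpha(s,m),\beta(s,m)]$, and $\nxt(s+t,a)\in\clos(R')$ for
every $t$ in it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set is nonempty by the property of regions. Waiting does not change
differences of clocks, so $s+t$ satisfies the difference constraints of
$R''$ for every $t$. The set is therefore the intersection of $[0,\infty)$
with one interval for each clock $c$, whose endpoints are $l_c-s(c)$ and
$h_c-s(c)$.

(2) For $s\in R$, part~(1) gives $\alpha\le\beta$ and
$s+\alpha,\,s+\beta\in\clos(R'')$. By continuity the same holds for
$s\in\clos(R)$, and by convexity $s+t\in\clos(R'')$ for all
$t\in[\alpha,\beta]$. Conversely, $s+t\in\clos(R'')$ forces
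$l_c\le s(c)+t\le h_c$ for all $c$. Finally, the continuous map
$\nxt(\cdot,a)$ sends $R''$ into $R'$, and hence $\clos(R'')$ into
$\clos(R')$. \qed
\end{proof}

\subsection{Region Graphs}

A \emph{configuration} is a pair $(s,R)$ with $R\in\Rr$ and $s\in\clos(R)$.
It belongs to the owner of $R$.

\begin{definition}[Arena]\label{def:arena}
An \emph{arena} over $\Tt$ consists of a set $X$ of configurations and, for
each $(s,R)\in X$ and each move $m=(R'',a)$ of $R$, a nonempty set
$D\subseteq[\alpha(s,m),\beta(s,m)]$ of \emph{permitted delays}, such that:
\begin{enumerate}
\item $\inf D=\alpha(s,m)$ if Min owns $R$, and $\sup D=\beta(s,m)$ if Max
owns $R$;
\item for each $t\in D$, the configuration $(\nxt(s+t,a),R')$ is in $X$,
where $R'$ is the target of $m$.
\end{enumerate}
In the situation of (2), the pair $(t,m)$ is a transition from $(s,R)$ to
that configuration. Runs, dates, strategies and values are defined as in
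Section~\ref{sec:time}.
\end{definition}

By Lemma~\ref{lem:delay}, the three graphs of~\cite{JT09} are arenas.
\begin{itemize}
\item The \emph{region graph} $\rTt$ has the configurations $(s,[s])$ for
$s\in S$, and $D=\{t\ge0:s+t\in R''\}$. It is $\Tt$ with each state and
transition labelled by its region, so the two games are the same.
\item The \emph{closed region graph} $\cTt$ has all configurations, and
$D=\{t\ge0:s+t\in\clos(R'')\}=[\alpha,\beta]$.
\item The \emph{boundary region graph} $\hTt$ has all configurations, with
$D=\{\alpha\}$ for Min and $D=\{\beta\}$ for Max. These are the delays
allowed to the boundary strategies of~\cite{JT09}. Permitting both
endpoints to both players also gives an arena, so our results cover that
variant too.
\end{itemize}

\subsection{The Corner Game}

If all clock values of $s$ are integers, then $\alpha(s,m)$ and
$\beta(s,m)$ lie in $\{0,\dots,k\}$. The finitely many configurations with
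integer clock values are therefore closed under the transitions of $\hTt$.
With delays as prices they form an average-price game $\Ff$, the
\emph{corner game}. At a vertex $(s,R)$ of $\Ff$ there is exactly one edge
for each move of $R$.

For $R\in\Rr$ let $\floor{R}=(\ell,\floor{\nu})$, which does not depend on
the choice of $(\ell,\nu)\in R$. This point is in $\clos(R)$, because
$\floor{\nu}+\lambda(\nu-\floor{\nu})$ lies in the clock region of $\nu$
for $0<\lambda\le1$. We define
\[
v(R)=\text{the value of $\Ff$ at the vertex }(\floor{R},R).
\]

\section{Strategies in Region Graphs}\label{sec:strat}

Fix an arena, and consider a run with configurations $(s_n,R_n)$, moves
$m_1,m_2,\dots$ and dates $T_n$. Its \emph{shadow} is the path of $\Ff$
that starts at $(\floor{R_0},R_0)$ and makes the moves $m_1,m_2,\dots$.
This path exists and visits the same regions as the run, since the
available moves depend only on the region, and the next region only on the
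move. We mark all quantities of the shadow with a star. So its vertices are
$(s_n^*,R_n)$, and $T_n^*$ is the price of its first $n$ edges.

The \emph{timestamps} of the run after $n$ steps form the vector $\theta_n$
given by
\[
\theta_n(\now)=T_n,\qquad \theta_n(c)=T_n-s_n(c)\quad(c\in C).
\]
One may think of $\theta_n(c)$ as the date of the last reset of $c$. A step
with action $a$ sets the coordinates in $\varrho(a)\cup\{\now\}$ to the new
date, and leaves the other coordinates unchanged.

\begin{definition}
A run of length $n$ is \emph{Min-safe} if $\theta_n<\theta_n^*+2$, and it
is \emph{Max-safe} if $\theta_n>\theta_n^*-2$.
\end{definition}

A run of length $0$ is safe for both players, because $T_0=T_0^*=0$ and
$0\le s_0(c)-s_0^*(c)\le1$ for every clock $c$.

\begin{lemma}\label{lem:safe}
Let $p\in\{\mathrm{Min},\mathrm{Max}\}$, let $r$ be a $p$-safe run of
length $n$, and let $m$ be any move of $R_n$. If $p$ owns $R_n$, then some
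permitted delay for $m$ extends $r$ to a $p$-safe run. If the opponent owns
$R_n$, then every permitted delay for $m$ does.
\end{lemma}

\begin{proof}
The earliest and the latest date for $m$ are
\begin{align*}
e&=T_n+\alpha(s_n,m)
  =\max\Big\{\theta_n(\now),\ \max_{c\in C}\big(\theta_n(c)+l_c\big)\Big\},\\
f&=T_n+\beta(s_n,m)=\min_{c\in C}\big(\theta_n(c)+h_c\big).
\end{align*}
The corresponding dates $e^*$ and $f^*$ of the shadow are given by the same
formulas, with the same constants $l_c,h_c$ and with $\theta_n^*$ in place
of $\theta_n$. The shadow makes the move at date $T^*_{n+1}=e^*$ if Min
owns $R_n$, and at date $T^*_{n+1}=f^*$ if Max does.

Let $p=\mathrm{Min}$. From $\theta_n<\theta_n^*+2$ we get $e<e^*+2$ and
$f<f^*+2$. If Min owns $R_n$, the permitted dates have infimum $e$, so one
of them satisfies $T_{n+1}<e^*+2=T_{n+1}^*+2$. If Max owns $R_n$, every
permitted date satisfies $T_{n+1}\le f<f^*+2=T_{n+1}^*+2$. Each coordinate
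is then either set to the new date in both the run and the shadow, or left
unchanged in both. Hence $\theta_{n+1}<\theta_{n+1}^*+2$.

Let $p=\mathrm{Max}$. Now $e>e^*-2$ and $f>f^*-2$. If Max owns $R_n$, the
permitted dates have supremum $f$, so one of them exceeds
$f^*-2=T_{n+1}^*-2$. If Min owns $R_n$, every permitted date is at least
$e>e^*-2=T_{n+1}^*-2$. As before, $\theta_{n+1}>\theta_{n+1}^*-2$ follows.
\qed
\end{proof}

\section{Average-Time Games on Region Graphs}\label{sec:main}

\begin{theorem}\label{thm:main}
The average-time game on any arena over $\Tt$ is determined, both players
have optimal strategies, and the value of a configuration $(s,R)$ is
$v(R)$. In particular, the games on $\Tt$, $\rTt$, $\cTt$ and $\hTt$ are
determined, and for every $s\in S$,
\[
\val^{\Tt}(s)=\val^{\rTt}(s,[s])=\val^{\cTt}(s,[s])=\val^{\hTt}(s,[s])=v([s]).
\]
\end{theorem}

\begin{proof}
Let $\mu^*$ and $\chi^*$ be the strategies given by
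Theorem~\ref{thm:finite} for $\Ff$. Min plays in the arena as follows.
After a finite run $r$ that ends in one of her configurations, she takes
the move prescribed by $\mu^*$ at the end of the shadow of $r$. If $r$ is
Min-safe, she chooses a permitted delay that keeps it so, as
Lemma~\ref{lem:safe} allows. Otherwise she chooses any permitted delay.

Consider an infinite run from $(s,R)$ consistent with this strategy. By
Lemma~\ref{lem:safe} and induction, all its prefixes are Min-safe, so
$T_n<T_n^*+2$ for every $n$. Its shadow starts at $(\floor{R},R)$ and is
consistent with $\mu^*$. Hence
\[
\limsup_{n\to\infty}T_n/n\ \le\ \limsup_{n\to\infty}T_n^*/n\ \le\ v(R).
\]
In the same way, Max follows $\chi^*$ in the shadow and keeps the run
Max-safe. Then $T_n>T_n^*-2$ for every $n$, and so
$\liminf_n T_n/n\ge v(R)$. Therefore
\[
v(R)\ \le\ \underline{\val}(s,R)\ \le\ \overline{\val}(s,R)\ \le\ v(R),
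\]
and both strategies are optimal. \qed
\end{proof}

\begin{corollary}
The value of an average-time game is rational and constant on each region.
\end{corollary}

\begin{remark}
The proof also gives the optimal type-preserving boundary strategies that
\cite{JT09} obtains for $\cTt$ and $\hTt$. In these arenas the delay in
Lemma~\ref{lem:safe} can always be taken to be $\alpha$ for Min and $\beta$
for Max. The move depends only on the initial region and the earlier moves.
Moreover, one clock attains the maximum over $C$ in $\alpha(\cdot,m)$ on
all of $\clos(R)$, since on $R$ the competing terms are compared by simple
constraints. The same holds for the minimum in $\beta(\cdot,m)$.
\end{remark}

\begin{remark}
In $\Tt$ itself, optimal strategies may need memory. Take $k=1$, one
location, owned by Min, and one action that requires $c>0$ and resets the
only clock $c$. From $c=0$, a positional strategy repeats a fixed positive
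delay forever. The strategy above keeps the total time below $2$, and so it
achieves the value $0$.
\end{remark}

\section{Complexity}\label{sec:complexity}

The input of the decision problem is an average-time game, a state $s$ with
rational clock values, and a rational number $B$. All numbers, including
$k$, are written in binary. The question is whether $\val^{\Tt}(s)\le B$.

For the lower bound we follow~\cite{JT09} in reducing from \emph{countdown
games}. Such a game has a finite set $N$ of nodes, a finite set $M$ of
triples $(n,d,n')$ with $n,n'\in N$ and $d$ a positive integer, and an
initial position $(n_0,K)$ with $K$ a positive integer. In position
$(n,j)$, player~1 announces a number $d\le j$ for which some triple
$(n,d,\cdot)$ exists. Player~2 then picks a triple $(n,d,n')\in M$, and play
continues from $(n',j-d)$. Player~1 wins if $j$ reaches $0$, and loses if
$j>0$ and no announcement is possible. With numbers in binary, deciding the
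winner is EXPTIME-complete~\cite{JLS08}.

\begin{theorem}
The decision problem for average-time games is in EXPTIME, and it is
EXPTIME-hard for every fixed number of clocks that is at least two.
\end{theorem}

\begin{proof}
There are exponentially many regions. The game $\Ff$ has at most
$|\Rr|(k+1)^{|C|}$ vertices, each with at most $|\Rr||A|$ outgoing edges,
and its prices are at most $k$. It can be built from the region
automaton~\cite{AD94} in exponential time. By Theorem~\ref{thm:finite} we
can compute $v([s])$ in exponential time, and by Theorem~\ref{thm:main}
this number is $\val^{\Tt}(s)$.

For hardness, take a countdown game and discard the triples with $d>K$. Use
clocks $b$ and $c$, let $k=K$, and let $S=L\times[0,K]^{\{b,c\}}$. Min owns
the locations $n\in N$ and a location $\mathsf{fast}$. Max owns the pairs
$(n,d)$ for which some triple $(n,d,\cdot)$ exists, and a location
$\mathsf{slow}$. The actions are enabled exactly as listed below.
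\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l@{\qquad}l}
\text{action}&\text{from}&\text{guard}&\text{resets}&\text{to}\\ \hline
(n,d)&n&c=0\wedge b\le K-d&\emptyset&(n,d)\\
(n,d,n')\in M&(n,d)&c=d&\{c\}&n'\\
\mathsf{claim}&n&c=0\wedge b=K&\emptyset&\mathsf{fast}\\
\mathsf{quit}&n\text{ or }\mathsf{slow}&\text{true}&\{b,c\}&\mathsf{slow}\\
\mathsf{quit}&(n,d)\text{ or }\mathsf{fast}&\text{true}&\{b,c\}&\mathsf{fast}
\end{array}
\]
The automaton has polynomial size. Since $\mathsf{quit}$ is always enabled,
every state has a transition with delay $0$, as~\cite{JT09} requires. Once
in $\mathsf{fast}$, Min can secure the average $0$ by never waiting. Once
in $\mathsf{slow}$, Max can secure the average $K$ by always waiting $K$.

Start at $s_0=(n_0,(0,0))$. Until someone quits or claims, the run
simulates the countdown game, with position $(n,j)$ represented by location
$n$ and clock values $b=K-j$, $c=0$. Indeed, Min must announce a legal $d$
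without delay, and Max must then wait exactly $d$ and pick a triple. This
lasts at most $K$ rounds.

If player~1 has a winning strategy, Min follows it and then claims, unless
Max quits first. Either way the run enters $\mathsf{fast}$, so
$\val^{\Tt}(s_0)=0$. Otherwise player~2 has a winning strategy, because the
countdown game is finite, and Max follows it without quitting. Then Min can
never claim and must eventually quit, so $\val^{\Tt}(s_0)\ge K>0$. Thus
player~1 wins if and only if $\val^{\Tt}(s_0)\le0$. Any further clocks can
be reset by every action, and then they do not affect the game. \qed
\end{proof}

\end{document}
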